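# A short proof of the central limit theorem for functional kernel estimators of large conditional quantiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gardes and Girard proved that the kernel estimator of a large conditional quantile is asymptotically normal when the response is heavy-tailed and the covariate lies in a semi-metric space. We give an elementary proof of about one page, which yields their theorem on small tail probabilities at the same time. Both theorems concern the same event. We squeeze this event between two events that involve only the kernel weights and independent uniform variables, so neither the bias nor the variance of the estimator has to be computed. The argument also gives a Berry–Esseen bound.

## 1. The theorem

Let $(X_i,Y_i)$, $1\le i\le n$, be independent copies of $(X,Y)\in E\times\mathbb R$, where $(E,d)$ is a semi-metric space. Write
$$S(y|x')=\mathbb P(Y>y\mid X=x'),\qquad q(a|x')=\inf\{y:S(y|x')\le a\}.$$
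Fix $x\in E$ and deterministic positive bandwidths $h=h_n\to0$ and $\lambda=\lambda_n$. Assume that $\varphi=\mathbb P(d(x,X)\le h)>0$. With $K_i=K(d(x,X_i)/h)$, the estimators are
$$\hat S(y)=\frac{\sum_iK_i\,Q((Y_i-y)/\lambda)}{\sum_iK_i},\qquad \hat q(a)=\inf\{y:\hat S(y)\le a\}.$$
The assumptions are those of Gardes and Girard [GG].

**(A1)** For $y\ge1$,
$$S(y|x')=c(x')\exp\Big\{-\int_1^y\Big(\frac1{\gamma(x')}-\varepsilon(u|x')\Big)\frac{du}u\Big\}.$$
Here $c$ and $\gamma$ are positive, and $|\varepsilon(\cdot|x')|$ is continuous and ultimately decreases to $0$.

**(A2)** The functions $\log c$, $1/\gamma$ and $\varepsilon(u|\cdot)$, $u\ge1$, are Lipschitz on $E$ with a common constant $\kappa$.

**(A3)** $K$ vanishes outside $[0,1]$, and $0<C_1\le K\le C_2$ on $[0,1]$.

**(A4)** $Q$ is the distribution function of a density supported on $[-1,1]$.

In [GG], (A2) is printed for $u>u_0$ only, but it is used for all $u\ge1$ in the proof of their Lemma 1. We state it as it is used. Section 6 shows that the theorem is false with no condition on $[1,u_0]$.

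From now on we omit the fixed point $x$ and the index $n$, writing $S(y)$, $q(a)$, $\gamma$ and $\varepsilon(u)$. For a sequence $\alpha\to0$, put
$$\mu_r=\mathbb EK_1^r,\qquad \sigma=\Big(\frac{\mu_2}{n\alpha\mu_1^2}\Big)^{1/2},\qquad \delta=h\log\frac1\alpha+\frac{\lambda}{q(\alpha)}.$$
By (A3), $C_1^r\varphi\le\mu_r\le C_2^r\varphi$, so $\sigma^{-2}\asymp n\varphi\alpha$.

**Theorem 1** ([GG, Theorems 2 and 1]). *Assume (A1)–(A4), $\alpha\to0$, $\sigma\to0$ and $\delta=o(\sigma)$. Let $\tau_1>\dots>\tau_J>0$ and $\Sigma_{jk}=1/\max(\tau_j,\tau_k)$.*

*(a) The quantile estimators satisfy*
$$\frac1\sigma\Big(\frac{\hat q(\tau_j\alpha)}{q(\tau_j\alpha)}-1\Big)_{j\le J}\xrightarrow{d}\mathcal N(0,\gamma^2\Sigma).$$

*(b) For any deterministic sequences $y_j\sim\tau_j^{-\gamma}q(\alpha)$,*
$$\frac1\sigma\Big(\frac{\hat S(y_j)}{S(y_j)}-1\Big)_{j\le J}\xrightarrow{d}\mathcal N(0,\Sigma).$$

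Part (a) is the main theorem. In [GG], part (b) is stated for thresholds asymptotic to $a_jy_n$. To obtain that form, take $\alpha=S(y_n)$ and $\tau_j=a_j^{-1/\gamma}$. Then $q(\alpha)=y_n$ eventually, and the hypotheses agree by (3) below.

If all the $K_i$ vanish, we set $\hat S=0$ and $\hat q=-\infty$. This event has probability at most $e^{-n\varphi}\to0$, so the convention does not affect the theorem.

## 2. Previous work and what is new

The proof in [GG] follows the scheme used in [DGGL] for covariates in $\mathbb R^p$. It expands the bias and the covariances of the numerator of $\hat S$ and applies Lyapunov's theorem. It then controls the denominator, recombines the two to get (b), and inverts (b) to get (a). This is the only proof I know of Theorem 1 in this form, with a semi-metric covariate and a smoothed response.

Later work extends the result in several directions:

- all domains of attraction, for covariates in $\mathbb R^p$ [DGG];
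- integrated estimators with functional covariates [GS];
- general weights and tail conditions [GGR];
- mixing data [DSU, BGH].

The closest in spirit are the coupling arguments. Bobbia, Dombry and Varron [BDV] treat samples without covariates through Wasserstein distances. As I recall them, [GS] and [GGR] also represent the responses by uniform variables. In [GGR] the estimator is split into an ideal term and a remainder. A conditional central limit theorem handles the first, a Wasserstein condition handles the second, and the result is then inverted.

The ingredients of the present proof are classical:

- the quantile transform;
- the rewriting of a quantile event as a counting event, as in [S, §2.3.3] and [GG];
- the Geary–Fieller device of writing $A/B\le t$ as $A-tB\le0$.

What is new is their combination into a **comparison of events**, inequality (6) below. It removes the covariate dependence, the smoothing in $y$ and the random denominator at once, before any expectation is taken, and it leaves no random remainder to estimate. Parts (a) and (b) become two substitutions in one limit.

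| Step in [GG] | Here |
|---|---|
| Bias expansion of the numerator (Lemma 6(i)) | Replaced by a pointwise inequality |
| Covariance integrals for $Q$, with cases $j=k$ and $j\neq k$ (Lemma 6(ii)) | $\mathbb P(U<u,\,U<v)=\min(u,v)$ |
| Asymptotics of the denominator (Lemma 5) | Not needed |
| Three-term decomposition of the ratio (proof of Theorem 1) | Not needed |
| Separate inversion argument (proof of Theorem 2) | A second substitution in the same limit |

The proof uses no empirical process theory, no conditional limit theorem and no law of large numbers for the weights. I have also not seen the rate in Proposition 4 stated for this estimator.

## 3. Proof of Theorem 1

### Preliminaries

The functions $S(\cdot|x')$ and $\hat S$ are nonincreasing and right-continuous. Hence, for $0<a<1$,
$$q(a|x')\le y\iff S(y|x')\le a,\qquad\quad \hat q(a)\le y\iff\hat S(y)\le a.\tag{1}$$
By (A1), as $y,y'\to\infty$,
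$$\log\frac{S(y)}{S(y')}=\int_y^{y'}\Big(\frac1\gamma-\varepsilon(u)\Big)\frac{du}u=\Big(\frac1\gamma+o(1)\Big)\log\frac{y'}y.\tag{2}$$
Likewise $\log(1/S(y))\sim\gamma^{-1}\log y$. Since $S$ is positive and continuous on $[1,\infty)$, we have $q(a)\to\infty$ as $a\to0$, and $S(q(a))=a$ for small $a$. Therefore
$$q(\tau_j\alpha)\sim\tau_j^{-\gamma}q(\alpha),\qquad\log q(\alpha)\sim\gamma\log(1/\alpha).\tag{3}$$

We use the central limit theorem in the following form.

> For each $n$, let $\xi_1,\dots,\xi_n$ be i.i.d. vectors with $|\xi_1|\le b_n\to0$, $n\mathbb E\xi_1\to m$ and $n\mathbb E\xi_1\xi_1^{\top}\to\Sigma$. Then $\sum_i\xi_i\xrightarrow{d}\mathcal N(m,\Sigma)$.

Indeed, Taylor's formula gives $\mathbb Ee^{\mathrm i\theta\cdot\xi_1}=1+n^{-1}(\mathrm i\theta\cdot m-\frac12\theta^\top\Sigma\theta+o(1))$, and one takes the $n$-th power.

### One limit

Let $\Phi_\Sigma$ be the distribution function of $\mathcal N(0,\Sigma)$. It is continuous, since each $\Sigma_{jj}>0$.

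**Proposition 2.** *Under the assumptions of Theorem 1, fix $z\in\mathbb R^J$. Let $y_j$ and $t_j$ be deterministic sequences with*
$$y_j\sim\tau_j^{-\gamma}q(\alpha),\qquad t_j=S(y_j)\,(1+\sigma z_j+o(\sigma)).$$
*Then $\mathbb P\big(\hat S(y_j)\le t_j\text{ for all }j\big)\to\Phi_\Sigma(z)$.*

*Proof.* Take $n$ large throughout. By (2), $t_j\sim S(y_j)\sim\tau_j\alpha$.

**Step 1: two deterministic levels.** Let $d(x,x')\le h$. Then (A1), (A2) and (3) give the first bound below, and (2) gives the second:
$$\Big|\log\frac{S(y_j\pm\lambda|x')}{S(y_j\pm\lambda)}\Big|\le\kappa h\big(1+2\log(y_j+\lambda)\big)=O(\delta),\qquad \Big|\log\frac{S(y_j\pm\lambda)}{S(y_j)}\Big|=O\Big(\frac\lambda{y_j}\Big)=O(\delta).$$
So, for a constant $C$ independent of $n$ and $x'$, the levels $u_j^\pm=S(y_j)(1\pm C\delta)$ satisfy
$$u_j^-\le S(y_j+\lambda|x')\le S(y_j-\lambda|x')\le u_j^+.\tag{4}$$
Since $\delta=o(\sigma)$, both $u=u^+$ and $u=u^-$ satisfy
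$$u_j\sim\tau_j\alpha,\qquad \frac{t_j-u_j}{\tau_j\alpha\sigma}\to z_j.\tag{5}$$

**Step 2: the squeeze.** Let $U_1,\dots,U_n$ be i.i.d. uniform on $(0,1)$ and independent of the $X_i$. By (1), taking $Y_i=q(U_i|X_i)$ preserves the law of the sample, and then $Y_i>y$ if and only if $U_i<S(y|X_i)$. Whenever $K_i>0$, (4) and (A4) therefore give
$$\mathbf 1\{U_i<u_j^-\}\le\mathbf 1\{Y_i>y_j+\lambda\}\le Q\Big(\frac{Y_i-y_j}\lambda\Big)\le\mathbf 1\{Y_i>y_j-\lambda\}\le\mathbf 1\{U_i<u_j^+\}.$$
Clearing the denominator, the event $\hat S(y_j)\le t_j$ is the event
$$\sum_iK_i\big[Q((Y_i-y_j)/\lambda)-t_j\big]\le0.$$
Define
$$P(u)=\mathbb P\Big(\sum_iK_i\big[\mathbf 1\{U_i<u_j\}-t_j\big]\le0\text{ for all }j\Big).$$
We have shown that
$$P(u^+)\le\mathbb P\big(\hat S(y_j)\le t_j\text{ for all }j\big)\le P(u^-).\tag{6}$$

**Step 3: both bounds have the same limit.** Let $u$ be $u^+$ or $u^-$. Put $s=(n\alpha\mu_2)^{1/2}=n\mu_1\alpha\sigma$, so that $s\asymp1/\sigma\to\infty$. Define i.i.d. vectors $\xi_i$ by
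$$\xi_{ij}=\frac{K_i\,[\mathbf 1\{U_i<u_j\}-t_j]}{\tau_js}.$$
Then $|\xi_{ij}|\le C_2/(\tau_js)\to0$. Since $K_i$ and $U_i$ are independent, (5) gives
$$n\,\mathbb E\xi_{1j}=\frac{u_j-t_j}{\tau_j\alpha\sigma}\to-z_j,\qquad n\,\mathbb E\xi_{1j}\xi_{1k}=\frac{\min(u_j,u_k)-u_jt_k-u_kt_j+t_jt_k}{\tau_j\tau_k\alpha}\to\Sigma_{jk}.\tag{7}$$
Thus $\sum_i\xi_i\xrightarrow{d}\mathcal N(-z,\Sigma)$, and
$$P(u)=\mathbb P\Big(\sum_i\xi_{ij}\le0\text{ for all }j\Big)\to\Phi_\Sigma(z).$$
Now apply (6). $\square$

### Two substitutions

Fix $z\in\mathbb R^J$.

*Proof of (b).* Apply Proposition 2 with $t_j=S(y_j)(1+\sigma z_j)$. $\square$

*Proof of (a).* Take $t_j=\tau_j\alpha$ and $y_j=q(t_j)(1+\gamma\sigma z_j)$. By (3), $y_j\sim\tau_j^{-\gamma}q(\alpha)$. Since $t_j=S(q(t_j))$, (2) gives $\log(t_j/S(y_j))=\sigma z_j+o(\sigma)$. So Proposition 2 applies, and by (1),
$$\mathbb P\Big(\frac1\sigma\Big(\frac{\hat q(t_j)}{q(t_j)}-1\Big)\le\gamma z_j\text{ for all }j\Big)=\mathbb P\big(\hat S(y_j)\le t_j\text{ for all }j\big)\to\Phi_\Sigma(z).\qquad\square$$

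This completes the proof of Theorem 1.

## 4. The tail-index and Weissman estimators

For completeness we deduce the remaining results of [GG], namely their Theorems 3 and 4 and Corollary 1. These deductions are essentially theirs.

**Corollary 3.** *In addition to the assumptions of Theorem 1, suppose that $\varepsilon(q(\alpha))=o(\sigma)$.*

*(i) Let $\tau_1=1$ and $v=(\log(1/\tau_j))_j$. Let $\psi:\mathbb R^J\to\mathbb R$ be differentiable at $\gamma v$ and unchanged when the same constant is added to all coordinates. Suppose that $\psi(\theta v)=\theta\psi(v)\ne0$ for all $\theta>0$. Then $\hat\gamma=\psi\big((\log\hat q(\tau_j\alpha))_j\big)/\psi(v)$ satisfies*
$$\frac{\hat\gamma-\gamma}\sigma\xrightarrow{d}\mathcal N\Big(0,\ \frac{\gamma^2}{\psi(v)^2}\,\nabla\psi(\gamma v)^\top\Sigma\,\nabla\psi(\gamma v)\Big).$$

*(ii) Let $\hat\gamma$ be any estimator with $(\hat\gamma-\gamma)/\sigma\xrightarrow{d}\mathcal N(0,V)$, for example the one in (i). Let $\beta/\alpha\to0$, $L=\log(\alpha/\beta)$ and $\hat q^W=\hat q(\alpha)(\alpha/\beta)^{\hat\gamma}$. Then*
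$$\frac1{\sigma L}\log\frac{\hat q^W}{q(\beta)}\xrightarrow{d}\mathcal N(0,V).$$
*If $\sigma L\to0$, the logarithm may be replaced by $\hat q^W/q(\beta)-1$.*

*Proof.* Since $|\varepsilon|$ is ultimately decreasing, $\sup_{u\ge q(\alpha)}|\varepsilon(u)|=o(\sigma)$. The integral in (2) then gives, uniformly in $0<a\le\alpha$,
$$\log\frac{q(a)}{q(\alpha)}=(\gamma+o(\sigma))\log\frac\alpha a.\tag{8}$$

(i) By (8) and Theorem 1(a), $(\log\hat q(\tau_j\alpha)-\log q(\alpha))_j=\gamma v+\sigma Z_n$ with $Z_n\xrightarrow{d}\mathcal N(0,\gamma^2\Sigma)$. Hence $\hat\gamma-\gamma=[\psi(\gamma v+\sigma Z_n)-\psi(\gamma v)]/\psi(v)$, and the delta method applies.

(ii) By the same two facts,
$$\log\frac{\hat q^W}{q(\beta)}=(\hat\gamma-\gamma)L+O_{\mathbb P}(\sigma)+o(\sigma L).$$
Divide by $\sigma L$ and use $L\to\infty$. The last assertion follows from $e^w-1\sim w$ as $w\to0$. $\square$

The ratio form of (ii) is stated in [GG] without the condition $\sigma L\to0$, which does appear in [DGG, Theorem 2]. The condition is necessary when $V>0$. Indeed, with probability tending to one, $(\sigma L)^{-1}(\hat q^W/q(\beta)-1)\ge-(\sigma L)^{-1}$. This excludes a nondegenerate Gaussian limit along any subsequence on which $\sigma L$ stays away from $0$.

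## 5. A rate of convergence

Since (6) has no random remainder, a rate follows on replacing the central limit theorem by the Berry–Esseen inequality [S, §1.9.5]. We need the following case. Suppose $T$ is a sum of i.i.d. real variables bounded in absolute value by $b$, with $\mathbb ET=m$ and $\operatorname{Var}T=w>0$. Then
$$|\mathbb P(T\le0)-\Phi(-m/\sqrt w)|\le C_0b/\sqrt w,$$
where $C_0$ is an absolute constant and $\Phi$ is the standard normal distribution function.

**Proposition 4.** *Under the assumptions of Theorem 1, let $\eta=\sup_{u\ge q(\alpha)/2}|\varepsilon(u)|$. Then*
$$\sup_{z\in\mathbb R}\Big|\mathbb P\Big(\frac{\hat q(\alpha)}{q(\alpha)}-1\le\gamma\sigma z\Big)-\Phi(z)\Big|=O\Big(\sigma+\alpha+\eta+\frac\delta\sigma\Big).$$

*Proof.* Take $J=1$, $\tau_1=1$, $t=\alpha$ and $y=q(\alpha)(1+\gamma\sigma z)$. First let $|z|\le\sigma^{-1/2}$. Then $y/q(\alpha)\to1$ uniformly, so Steps 1 and 2 and all the estimates below are uniform in $z$.

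For $u=u^\pm$, the integral in (2) gives
$$u/\alpha=1-\sigma z\big(1+O(\eta+\sigma|z|)\big)+O(\delta).$$
By the identities in (7) and the bound $1/(n\sigma^2)=\alpha\mu_1^2/\mu_2\le\alpha$, the sum $T=\sum_i\xi_i$ has mean $m=(u/\alpha-1)/\sigma$ and variance $w=u/\alpha+O(\alpha)$. Therefore
$$-m/\sqrt w=z(1+r)+O(\delta/\sigma),\qquad r=O(\eta+\sigma|z|+\delta+\alpha)=o(1).$$
The summands are $O(\sigma)$, so $P(u)=\Phi(-m/\sqrt w)+O(\sigma)$. Moreover,
$$|\Phi(z(1+r))-\Phi(z)|\le|zr|\,\Phi'(z/2)=O(\eta+\sigma+\delta+\alpha).$$
By (1) and (6), this proves the bound for $|z|\le\sigma^{-1/2}$. It extends to all $z$ by monotonicity, since $\Phi(-\sigma^{-1/2})=O(\sigma)$. $\square$

## 6. The range of $u$ in (A2)

Our proof uses (A2) only through the bound
$$|\log S(y|x')-\log S(y)|\le C\,d(x,x')\log y\quad\text{for large }y.$$
This bound also holds under the printed version of (A2), for $u>u_0$, provided that the integral in (A1) starts at $u_0$ or that $x'\mapsto\int_1^{u_0}\varepsilon(u|x')\,du/u$ is Lipschitz. The proof covers these readings as well.

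Some such condition is needed. Let $E$ be a normed space, $x=0$, $\|X\|$ uniform on $[0,1]$, and $c\equiv\gamma\equiv1$. Choose a continuous $g\ge0$ supported in $[1,2]$ with $\int g(u)\,du/u=\log2$. Set $\varepsilon(\cdot|0)=0$, and $\varepsilon(\cdot|x')=-g$ for $x'\ne0$.

Then (A1) holds, and so does the printed (A2) with $u_0=2$. The rate conditions hold for $h=n^{-1/2}$, $\alpha=n^{-1/4}$ and $\lambda=1$. Since $X\neq0$ almost surely, the sample has the same law as in the model with $\varepsilon(\cdot|x')=-g$ for every $x'$, where $S(y|x')=1/(2y)$ for $y\ge2$. Theorem 1 applied to that model gives $2\alpha\hat q(\alpha)\to1$ in probability. But $q(\alpha|0)=1/\alpha$ in the original model, so $\hat q(\alpha)/q(\alpha|0)\to1/2$ in probability, and the conclusion of Theorem 1(a) fails.
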